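\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textit{Proof.\ }}{\hfill$\Box$\medskip\par}
\newenvironment{proofOf}[1]{\noindent\textbf{Proof of #1.}}{\hfill$\Box$\medskip\par}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\tu}[1]{\overline{#1}}
\newcommand{\cdlin}{\mbox{\textsc{Constant-Delay}$_{lin}$}}
\newcommand{\qdeg}{\mbox{\textsc{Query}$(\mathbf{FO_{Deg}})$}}
\newcommand{\qbij}{\mbox{\textsc{Query}$(\mathbf{FO_{Bij}})$}}

\title{A short proof that first-order queries on structures of bounded degree
can be enumerated with constant delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

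\begin{document}
\maketitle

\begin{abstract}
Structures of bounded degree come in two kinds: relational structures in which
each element lies in boundedly many tuples, and structures made of permutations
and unary predicates. Durand and Grandjean proved that on both kinds the answers
to a first-order query can be listed with constant delay and in linear space,
after a linear time precomputation. We give a short, self-contained proof of
this theorem. It rests on one observation about quantifier-free formulas, which
is used once to eliminate quantifiers and once to list the answers.

The proof needs no locality theorem, no neighbourhood types, no normal form and
no earlier model-checking algorithm. It also yields the lexicographic order and
the triply exponential constants obtained by Kazana and Segoufin.
\end{abstract}

\section*{Introduction}

A basic question in logic and database theory is how fast the answers to a
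first-order query can be computed. Since the answers may far outnumber the
elements of the structure, it is natural to produce them one at a time, and to
measure separately the time spent in preparation and the delay between outputs.

Seese~\cite{See96} showed that a fixed first-order sentence can be checked in
linear time on structures of bounded degree. Durand and Grandjean~\cite{DG07}
extended this to formulas with free variables: linear preparation suffices for
constant delay. They interpret the structure in one whose functions are
bijections. There they eliminate quantifiers from disjunctive normal forms, at
the price of introducing cardinality statements (see also
Lindell~\cite{Lin08}). They then split the query into disjoint conjunctions of
literals, which are enumerated by a further induction with several cases.

The shortest later proof we know is due to Kazana and Segoufin~\cite{KS11}; a
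variant appears in~\cite{LMS25}. It takes as given both Gaifman's locality
theorem and the model-checking algorithm of~\cite{See96,FG04}. It then computes
isomorphism types of neighbourhoods, and decomposes the query according to which
free variables are close to each other. Berkholz, Keppeler and
Schweikardt~\cite{BKS18}, who also handle updates and modulo counting, start
from an effective Hanf normal form and reduce the problem to the enumeration of
independent sets. The extension to classes of bounded expansion~\cite{KS20}
relies on graph augmentations and on a normal form of its own.

The goal of this paper is a proof that uses none of these devices. Let
$\psi(\tu x,y)$ be quantifier-free, and sort the elements into classes according
to the atoms of $\psi$ that speak of $y$ alone. An atom that links $y$ to
$\tu x$ is false unless $y$ is near $\tu x$. So, away from a ball of bounded
size around $\tu x$, the members of a class are either all witnesses or all
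non-witnesses. To decide whether a witness exists, it is therefore enough to try
the ball and the first few members of each class. To list the witnesses, it is
enough to try the ball, and then to scan the rest of each class until the first
failure. This is the whole argument.

Several ingredients are borrowed. Reaching neighbours through unary functions
is done in~\cite{DG07,Lin08,KS20}. The closest earlier work is~\cite{DG07}
itself, which applies to conjunctions of literals the pigeonhole argument that
$m$ exceptions cannot rule out $m+1$ candidates. For existential sentences it
also names candidates by constants. Replacing a quantifier by a disjunction over
test terms is classical~\cite{Coo72,FR75}. Small representative sets of
witnesses occur in~\cite{DG06,BDG07,KS20}, and enumerating a projection before
extending its tuples is the scheme of~\cite{BDG07,KS20}. What we add is that the
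pigeonhole argument applies to an arbitrary quantifier-free formula as it
stands, and that one lemma then serves for both elimination and enumeration.
As in~\cite{DKT13,KS20}, our elimination is carried out for the given structure.
The structure-independent normal form of~\cite{DG07} is neither used nor
reproved.

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:linked} contains
the argument, for structures that come with pointers to the neighbours of each
element. In Section~\ref{sec:degree} we add such pointers to both kinds of
bounded degree structures, which gives the theorem, and we estimate the
constants.

\section{Definitions}\label{sec:def}

\subsection{Structures, formulas and query problems}

Signatures consist of relation symbols of positive arity, unary function symbols
and constants. A structure $\calS$ has a domain $D=\{1,\dots,n\}$ with $n\ge1$.
Formulas are first-order with equality. They may use \emph{true}, \emph{false},
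and elements of $D$ as additional constants. Since functions are unary, a term
contains at most one variable. Its \emph{depth} is the number of occurrences of
function symbols in it. We write $\varphi(\tu x)$ when the free variables of
$\varphi$ are among $\tu x=(x_1,\dots,x_k)$, and we put
\[
\varphi(\calS)=\{\tu a\in D^k:\calS\models\varphi(\tu a)\}.
\]

\begin{definition}
Two elements are \emph{adjacent} if they are equal, or occur together in a tuple
of a relation, or one is the image of the other under a function. Distances are
taken in the resulting graph. A structure is \emph{$d$-linked} if it has
functions $g_1,\dots,g_d$ such that, for every $a$, the elements adjacent to $a$
are exactly $g_1(a),\dots,g_d(a)$, possibly with repetitions.
\end{definition}

The two problems of~\cite{DG07} ask for $\varphi(\calS)$, given $\calS$ and a
formula $\varphi$ with free variables $\tu x$.
\begin{itemize}
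\item In \qdeg, the structure is relational, and every element lies in at most
$\delta$ tuples. The parameters are $\varphi$ and $\delta$.
\item In \qbij, the structure consists of permutations, unary predicates and
constants. The formula may use the inverses of the permutations. It may also use
\emph{cardinality statements}: sentences ``at least $j$ elements $x$ satisfy
$\Psi(x)$'', where $\Psi$ is a Boolean combination of atoms in $x$ and of
cardinality statements. The parameter is $\varphi$.
\end{itemize}

\subsection{Model of computation and constant delay}

We use the uniform cost RAM of~\cite{DG07}. Relations are given as lists of
tuples and functions as tables, and $|\calS|\ge n$ is the total size of the
structure. The word ``constant'' and the notation $O(\cdot)$ allow a factor that
is a computable function of the length $|\varphi|$ of the query and of the
degree bound ($d$ or $\delta$). Symbols that do not occur in the query, other
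than the $g_j$, are discarded at the outset.

\begin{definition}
A query problem is in \cdlin\ if some algorithm, after a precomputation in time
$O(|\calS|)$, outputs $\varphi(\calS)$ without repetition and spends constant
time before the first output, between consecutive outputs and after the last
one. Its space, including addresses and register contents, must be $O(|\calS|)$.
\end{definition}

On a $d$-linked structure, we first store each tuple in a list attached to its
first component. This takes linear time. For a relation of arity $p$, each list
has at most $d^{p-1}$ entries. From then on, \emph{a quantifier-free formula of
constant length can be evaluated at any given tuple in constant time}.

\section{First-order queries on linked structures}\label{sec:linked}

Throughout this section, $\calS$ is a $d$-linked structure.

\subsection{Quantifier elimination}

\begin{theorem}[quantifier elimination]\label{th:qe}
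From $\calS$ and $\varphi(\tu x)$ one can compute, in time $O(|\calS|)$, a
quantifier-free formula $\varphi'(\tu x)$ of constant length such that
$\varphi'(\calS)=\varphi(\calS)$.
\end{theorem}

We attach two objects to a quantifier-free formula $\psi(\tu x,y)$, where
$\tu x=(x_1,\dots,x_k)$ and $k\ge0$. Let $h$ be the largest depth of a term of
$\psi$, and put $r=2h+1$ and $m=kd^r$.

\begin{itemize}
\item \emph{The ball.} Let $T$ be the set of the $m$ terms
$g_{j_1}\cdots g_{j_r}(x_i)$, and let $B(\tu a)$ be the set of their values at
$\tu x=\tu a$. Then $|B(\tu a)|\le m$. Since adjacency is reflexive, $B(\tu a)$
contains every element at distance at most $r$ from some $a_i$.

\item \emph{The classes.} Two elements are in the same class if they satisfy the
same atoms of $\psi$ among those whose only variable is $y$. The number $s$ of
classes is at most $2^{|\psi|}$. They are computed as lists in linear time:
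start from the list $D$, split every list according to each such atom in turn,
and drop empty lists.
\end{itemize}

\begin{lemma}\label{lem:exchange}
If $b$ and $b'$ are in the same class and both lie outside $B(\tu a)$, then
\[
\calS\models\psi(\tu a,b)\iff\calS\models\psi(\tu a,b').
\]
\end{lemma}

\begin{proof}
We show that each atom of $\psi$ has the same truth value at $(\tu a,b)$ and at
$(\tu a,b')$. This is clear if the atom does not contain $y$, and it holds by
definition if $y$ is its only variable. Any other atom has two arguments of the
form $u(x_i)$ and $v(y)$. If it were true at $(\tu a,b)$, then $u(a_i)$ and
$v(b)$ would be adjacent. The distance from $a_i$ to $b$ would then be at most
$h+1+h=r$, contrary to $b\notin B(\tu a)$. So the atom is false at $(\tu a,b)$,
and likewise at $(\tu a,b')$.
\end{proof}

\begin{proofOf}{Theorem~\ref{th:qe}}
Write $\forall$ as $\neg\exists\neg$, and consider a subformula
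$\exists y\,\psi(\tu x,y)$ with $\psi$ quantifier-free. Let $K$ consist of the
first $m+1$ members of each class, a smaller class being taken whole. We claim
that, in $\calS$,
\begin{equation}\label{eq:qe}
\exists y\,\psi(\tu x,y)\quad\Longleftrightarrow\quad
\bigvee_{t\in T\cup K}\psi(\tu x,t).
\end{equation}
The implication from right to left is trivial. Conversely, suppose that
$\psi(\tu a,b)$ holds. If $b\in B(\tu a)\cup K$, we are done. Otherwise the
class of $b$ has $m+1$ members in $K$. One of them, say $b'$, lies outside
$B(\tu a)$, and $\psi(\tu a,b')$ holds by Lemma~\ref{lem:exchange}.

The right-hand side of~(\ref{eq:qe}) is quantifier-free and is computed in
linear time. It has at most $m+s(m+1)$ disjuncts, so its length is bounded in
terms of $|\psi|$, $k$ and $d$. Applying this replacement once for each
quantifier of $\varphi$, innermost first, gives $\varphi'$.
\end{proofOf}

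For a sentence, $\varphi'$ has no variables and is evaluated in constant time.
We thus recover Seese's theorem~\cite{See96} for linked structures.

\begin{corollary}\label{cor:mc}
Whether $\calS$ satisfies a first-order sentence can be decided in time
$O(|\calS|)$.
\end{corollary}

\subsection{The constant delay algorithm}

\begin{theorem}\label{th:linked}
The first-order query problem on $d$-linked structures is in \cdlin.
\end{theorem}

We first deal with one variable, the values of the others being given.

\begin{lemma}\label{lem:scan}
Let $\psi(\tu x,y)$ be quantifier-free, and suppose that its classes have been
computed. Given any $\tu a$, Algorithm~\ref{alg:scan} lists the elements $b$
such that $\calS\models\psi(\tu a,b)$, without repetition, with constant delay
and with a constant number of extra registers.
\end{lemma}

\begin{algorithm}[ht]
\caption{Listing the witnesses for $\tu a$}\label{alg:scan}
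\begin{algorithmic}[1]
\State compute $B(\tu a)$ as a list without repetitions
\For{$b\in B(\tu a)$}
  \State \textbf{if} $\calS\models\psi(\tu a,b)$ \textbf{then} output $b$
\EndFor
\For{each class $L$}
  \For{$b\in L$, skipping the members of $B(\tu a)$}
    \State \textbf{if} $\calS\models\psi(\tu a,b)$ \textbf{then} output $b$
           \textbf{else} go to the next class
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
Only witnesses are output, each at most once. None is missed: if a class $L$ is
abandoned, then $L\setminus B(\tu a)$ contains a non-witness, and hence no
witness by Lemma~\ref{lem:exchange}. Line~1 and the treatment of each element
take constant time. In the whole run, at most $2m+s$ steps produce no output:
at most $m$ failures in the first loop, $m$ skips, and one failure per class.
Only $\tu a$, $B(\tu a)$ and the current list positions need to be remembered.
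\end{proof}

\begin{proofOf}{Theorem~\ref{th:linked}}
We use induction on the number of output variables. If there is none,
Corollary~\ref{cor:mc} applies. For a query $\varphi(\tu x,y)$, compute a
quantifier-free equivalent $\psi(\tu x,y)$ by Theorem~\ref{th:qe}, and compute
its classes. Then run the precomputation that the induction hypothesis provides
for $\exists y\,\psi(\tu x,y)$. As $\psi$ has constant length, all this takes
linear time and space.

Now enumerate the answers $\tu a$ to $\exists y\,\psi$. For each of them, run
Algorithm~\ref{alg:scan} and output $(\tu a,b)$ for every $b$ that it lists.
Each answer to $\varphi$ appears exactly once. Moreover, \emph{every $\tu a$
yields at least one output}. Hence any wait for the next output, or for the end,
consists of at most one delay of the outer enumeration and two delays of
Algorithm~\ref{alg:scan}, and is constant.
\end{proofOf}

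\begin{remark}
The answers can be produced in lexicographic order, as
in~\cite{BDGO08,KS11}. The classes are built in increasing order, and $B(\tu a)$
can be sorted in constant time. Algorithm~\ref{alg:scan} then consists of $s+1$
disjoint increasing scans, each with constant delay. Keep the next output of
each scan and always release the smallest. The witnesses now come in increasing
order, and the induction above gives the lexicographic order on tuples.
\end{remark}

\section{Structures of bounded degree}\label{sec:degree}

\subsection{Linking a structure of bounded degree}

\begin{lemma}\label{lem:link}
A structure $\calS$ in which every element is adjacent to at most $d$ elements
can be expanded to a $d$-linked structure in time $O(|\calS|)$.
\end{lemma}

\begin{proof}
Give each element $a$ a list, initially $(a)$. Go through the tuples of the
relations and the pairs $(a,f(a))$, and add each component to the lists of the
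other components unless it is already there. No list exceeds length $d$, so this
takes linear time. Pad the list of $a$ to length $d$ with copies of $a$, and let
$g_j(a)$ be its $j$-th entry. These functions create no new adjacency.
\end{proof}

The main theorem follows.

\begin{theorem}[Durand and Grandjean~\cite{DG07}]\label{th:main}
The problems \qdeg\ and \qbij\ are in \cdlin. In particular, $\varphi(\calS)$
can be computed in total time $O(|\calS|+|\varphi(\calS)|)$ and space
$O(|\calS|)$.
\end{theorem}

\begin{proof}
In \qdeg, the relations used by $\varphi$ have arity at most $|\varphi|$, so
every element is adjacent to at most $d=1+\delta|\varphi|$ elements. Apply
Lemma~\ref{lem:link} and Theorem~\ref{th:linked}.

In \qbij, tabulate the inverses of the permutations and treat them as further
functions. Every element is adjacent to at most $d=1+2|\varphi|$ elements, so
Lemma~\ref{lem:link} applies. Replace each cardinality statement, innermost
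first, by its truth value, which is found by one counting pass over $D$. What
remains is an ordinary first-order formula, and Theorem~\ref{th:linked} applies.
\end{proof}

If the degree is measured as in~\cite{See96,KS11}, by the number $\delta$ of
other elements adjacent to a given one, the same proof works with $d=\delta+1$.

\subsection{The size of the constants}

Theorem~\ref{th:main} is now proved. We add an estimate, which shows that the
same algorithm achieves the triply exponential bound of~\cite{KS11}. A doubly
exponential bound is impossible, even for sentences, unless
$\mathrm{FPT}=\mathrm{AW}[*]$~\cite{FG04}.

\begin{proposition}
Let $N=|\varphi|$ and $d\ge2$. The algorithm of Theorem~\ref{th:linked} has
precomputation time at most $F\cdot|\calS|$ and delay at most $F$, where
$F=2^{d^{2^{O(N)}}}$. Here, and in the proof, $O(\cdot)$ hides absolute
constants only.
\end{proposition}

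\begin{proof}
The replacement~(\ref{eq:qe}) is made at most $2N$ times: once for each
quantifier and once for each free variable. It raises the largest depth from $h$
to at most $3h+1$. So all depths and radii are at most some $H=2^{O(N)}$, and
$m\le Nd^H$ throughout.

We bound the number of classes when the current formula has length $\ell$.
Consider the atoms whose only variable is $y$. Those without constants are built
from equality, at most $N$ relation symbols of arity at most $N$, and at most
$(N+d+1)^H$ terms. Their number is therefore at most some $A=d^{2^{O(N)}}$. An
atom containing both $y$ and a constant can only be true within distance $r$ of
that constant, by the argument of Lemma~\ref{lem:exchange}. So all such atoms
are false at all but $\ell d^H$ elements. Hence $s\le 2^A+\ell d^H$.

A replacement creates at most $m+s(m+1)$ disjuncts, each of length $O(H\ell)$.
The new length $\ell'$ thus satisfies $\ell'\le M\ell^2$ for some
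$M=2^{d^{2^{O(N)}}}$, that is, $M\ell'\le(M\ell)^2$. Since the initial length is
$O(N)$, all lengths are at most $(M\cdot O(N))^{4^N}=2^{d^{2^{O(N)}}}$. Finally,
the delay, and the precomputation time divided by $|\calS|$, are polynomial in
$d^N$ and in the largest values of $\ell$, $m$ and $s$.
\end{proof}

With the values of $d$ used for Theorem~\ref{th:main}, and with $\delta$ fixed,
$F$ is triply exponential in $|\varphi|$.

\section{Conclusion}

The theorem of Durand and Grandjean follows from one fact about quantifier-free
formulas: outside a ball of bounded size around the parameters, being a witness
depends only on membership in one of boundedly many precomputed lists. The heads
of these lists eliminate quantifiers, and scanning them enumerates the answers.

Two questions suggest themselves.
\begin{itemize}
\item Can the lists and the sets $K$ be maintained under updates, so as to give
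an equally short proof of the dynamic results of~\cite{BKS18}? The obstacle is
that changing one constant changes the classes at all later stages.
\item Is there a comparable argument for classes of bounded
expansion~\cite{KS20}, where balls no longer have bounded size?
\end{itemize}

\end{document}
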